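# Approximating String λ-Covers with and without Length Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A λ-cover of a string is a set of at most λ substrings whose occurrences contain all of its indices. Boneh, Golan and Shur found a 2-cover of minimum total length in near-linear time. When λ is part of the input, covering problems are NP-hard, and greedy set cover approximates them within a factor $O(\log n)$.

We show that whether greedy can be substantially beaten depends on the length restriction. If the strings may have different lengths, we approximate the shortest λ-cover, for every λ, within a factor $(\log n)^{1/2+o(1)}$ in both the number of strings and their total length. No constant factor is possible unless P = NP. Under standard stronger assumptions, neither is $(\log n)^{1/3-\varepsilon}$. If all strings must have length exactly $k$, we get the classical minimum $k$-cover problem. We prove that it is hard to approximate within $(\log n)^{1-\varepsilon}$, even on binary strings, so there greedy is essentially optimal. We also give a near-linear time algorithm that matches the length of the shortest λ-cover up to a factor $1+\varepsilon$, using $\tilde O(\lambda/\varepsilon)$ strings.

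## 1 Introduction

A set of substrings of a length-$n$ string $S$ is a *cover* of $S$ if their occurrences together contain all indices of $S$. Its *size* is the number of strings, and its *length* is the sum of their lengths. A *λ-cover* is a cover of size at most λ. The case $\lambda=1$ goes back to Apostolico and Ehrenfeucht [AE93] and is solved in linear time [MS94].

Covers with several strings were first studied in the *balanced* setting, where all strings have the same length $k$. Iliopoulos and Smyth [IS98] asked for such a cover of minimum size, and Guo, Zhang and Iliopoulos [GZI07] considered a prescribed size λ. Cole et al. [CIMSY05] proved NP-completeness and gave greedy algorithms with ratio $O(\log n)$. Iliopoulos, Mohamed and Smyth [IMS11] obtained ratio $k$. These are the guarantees recorded in the survey [MS23], and we know of no earlier superconstant lower bound.

Radoszewski and Straszyński [RS20] computed balanced 2-covers in near-linear time, at the cost of a factor $n$ for each further string. Boneh, Golan and Shur [BGS24] removed the length restriction for $\lambda=2$. Tokenization, where one minimizes the number of tokens for a given dictionary size, is related but has a different objective [BHPV26].

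We let λ be arbitrary and study three problems:

- **Shortest_cover**$(S,\lambda)$: find a λ-cover of minimum length;
- **Bounded_cover**$(S,k)$: find a smallest cover by strings of length at most $k$;
- **Balanced_cover**$(S,k)$: find a smallest cover by strings of length exactly $k$.

The last one is the minimum $k$-cover problem. In the first one, $m$ denotes the optimal length, and an *$(\alpha,\beta)$-approximation* returns a cover of size at most $\alpha\lambda$ and length at most $\beta m$.

**Our contribution.** We give two deterministic algorithms.

**Theorem 1.** *For some $\alpha=O(\sqrt{\log n}\,\log\log n\,\log^* n)$, there are a polynomial-time $\alpha$-approximation for Bounded_cover and a polynomial-time $(\alpha,\alpha)$-approximation for Shortest_cover.*

**Theorem 2.** *Given $S$, λ and $\varepsilon\in(0,1)$, one can find in $\tilde O(n/\varepsilon^2)$ time a cover of length at most $(1+\varepsilon)m$ and size $O(\varepsilon^{-1}\lambda\log(2+m/\lambda)\log^* n)$.*

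A polylogarithmic loss in the size cannot be avoided, even if the length is almost unconstrained. Let QP and BPQP denote deterministic and bounded-error randomized time $2^{(\log n)^{O(1)}}$.

**Theorem 3.** *Fix $\varepsilon\in(0,1)$. In each of the following cases, Shortest_cover has no polynomial-time $(\alpha,n^{1-\varepsilon})$-approximation and Bounded_cover has no polynomial-time $\alpha$-approximation.*

1. *$\alpha$ is any constant, and $\mathrm P\ne\mathrm{NP}$.*
2. *$\alpha=(\log n)^{\gamma}$ for a certain absolute constant $\gamma>0$, and $\mathrm{NP}\not\subseteq\mathrm{QP}$.*
3. *$\alpha=(\log n)^{1/3-\varepsilon}$, the Unique Games Conjecture holds, and $\mathrm{NP}\not\subseteq\mathrm{QP}$.*

A proof of the Unique Games Conjecture [K02] was recently announced [O26]. We keep it as a hypothesis, and only case 3 uses it.

**Theorem 4.** *For every $\varepsilon>0$, Balanced_cover has no polynomial-time $(\log n)^{1-\varepsilon}$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPQP}$, even on binary strings. Over general alphabets, for every fixed $k>250$, it has no polynomial-time $(k/25)$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

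Thus both known ratios for the minimum $k$-cover problem are essentially optimal. Together with Theorem 1, this shows that requiring equal lengths makes approximation strictly harder. Without that requirement the best exponent of $\log n$ lies between $1/3$ and $1/2$, and we leave its exact value open. Theorem 3 needs a large alphabet, since the letters of $S$ always form a cover.

**Techniques and Ideas.** In a locally consistent parse tree of $S$, all occurrences of a substring split into the same nodes, which have few distinct types on each level. A cover therefore gives a vertex cut in the graph of node types. A minimum cut then proves Theorem 2.

For Theorem 1, each string pays only for about $\sqrt{\log n}$ of its top levels. The indices that depend on lower levels are covered separately, using tries. The difficulty is that a fractional cut can be rounded only if it covers all paths of a graph, while the indices already covered depend on their context. We show that this dependence is confined to few paths of the tree, and we handle those paths by a small set cover instance.

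Both lower bounds start from a label cut problem whose gap is amplified by composition, a standard device for monotone formulas (see [ABMP01]). For Theorem 3, each label becomes a string. Auxiliary strings cover its unwanted parts, and they are cheap because each serves many copies of the instance at different scales.

For Theorem 4, each label is hidden in a pair of letters that only one window of length $k$ contains. This pattern of windows is inspired by the Pach–Tardos lower bound for ε-nets [PT13] and by the multilayered PCP [DGKR05]. The analysis is a simple case of the dense model idea [RTTV08].

**Organization.** Section 2 collects notation and tools. Section 3 describes the tree and proves Theorem 2. Section 4 proves Theorem 1, and Section 5 proves Theorems 3 and 4. Appendix A contains the proofs of two standard lemmas.

## 2 Preliminaries

We write $[a..b]$ for a range of integers and $[b]=[1..b]$. Logarithms are binary, $\tilde O$ hides polylogarithmic factors in $n$, and letters are integers bounded by a polynomial in $n$. An *occurrence* is an interval of indices.

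**Fractional covers.** A *fractional cover* gives each substring $X$ a weight $x_X\ge0$ so that, for every index $p$, the strings having an occurrence that contains $p$ have total weight at least 1.

### 2.1 Cuts and Tries

Consider a directed acyclic graph with a source and a set of targets. A *cut* is a set of vertices meeting every path from the source to a target.

**Lemma 5.**

1. *If vertex weights $y\ge0$ sum to at least $1/2$ on every such path, then one can find in polynomial time a cut of at most $2\sum_v y(v)$ vertices, all of positive weight.*
2. *Suppose the graph has size $O(n)$ and $O(\log n)$ layers, arcs go from a layer to the next one, and the targets are in the last layer. For positive vertex costs, a $(1+\varepsilon)$-approximate minimum cut can be found in $\tilde O(n/\varepsilon)$ time.*

**Lemma 6.** *Let the nodes of a rooted tree have nonnegative weights with sum $w$, and let $\eta>0$. In linear time one can select at most $w/\eta$ nodes that meet every ancestor-to-descendant path of weight at least $\eta$.*

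### 2.2 Parsing and Known Hardness Results

**Lemma 7 (Locally Consistent Parsing [MSU97]; see [NIIBT16]).** *A sequence over $[N]$ of length at least 2 with no equal neighbors can be split, in near-linear time, into blocks of length 2 to 4. Whether a block starts at a position is a fixed function of the entries within distance $\log^*N+6$, with the sequence padded by zeros.*

**Lemma 8.** *The following problems are NP-hard.*

1. *[PY91, ALMSS98] For some constants $d$ and $g>1$: given a graph of maximum degree $d$ and an integer $c$, decide whether its minimum vertex cover has size at most $c$ or at least $gc$.*
2. *[SS11] For each $q\ge6$: the same question with $g=q/4$, for $q$-partite $q$-uniform hypergraphs with a given partition.*
3. *[S13] Under the Unique Games Conjecture, for each $q\ge2$ and $\eta>0$: given a directed acyclic graph on a vertex set $V$, decide whether some set of at most $2|V|/q$ vertices meets all $q$-vertex paths, or every set of at least $\eta|V|$ vertices contains such a path.*

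The gap in [SS11] is any constant below $q/2-1+1/(2q)$. The vertex weights used there are removed by duplicating vertices.

## 3 Tree Characterization of Covering an Index

In this section we express the covering of an index in terms of its ancestors in a tree.

Surround $S$ with two new letters, the *sentinels*. The nodes of each level of our tree are intervals that partition the resulting string, and level 0 consists of single indices. Each node $v$ has a *type* and a *window* $W(v)$, which is an interval containing $v$. A *run* is a sequence of adjacent nodes of the same type. Let $\Delta=\log^*(n+2)+10$.

**Lemma 9.** *In $\tilde O(n)$ time one can build such a tree, with levels $0,\dots,t$ and $t=\Theta(\log n)$, that has the following properties.*

- **(T1)** *The type of $v$ determines its level, the string in $W(v)$, the position of $v$ in $W(v)$, and the sequence of types of its children. A leaf is its own window.*
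- **(T2)** *If the string in $W(v)$ also occurs shifted by $s$, then $v+s$ is a node of the same type.*
- **(T3)** *Both endpoints of the windows are nondecreasing along a level. On the level of $v$, the window $W(v)$ meets at most Δ nodes on either side of $v$.*
- **(T4)** *The window of the parent of $v$ contains $W(v)$ and the Δ nodes on either side of $v$. The window of the grandparent contains the $3\Delta$ nodes on either side of $v$.*
- **(T5)** *The children of a node form at most four runs, and adjacent nodes of the same type have the same parent. A node of level $j\le t-2$ has length at least $2^j$. Each of the top three levels has one node.*

*Proof.* The type of a leaf is its letter. Suppose level $j$ has at least two nodes, and call its maximal runs *units*. The sentinels ensure that there are at least two units. Name each unit by an integer in $[n+2]$ that identifies its type and number of nodes, and apply Lemma 7 to the names. The blocks are the nodes of level $j+1$.

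The *neighborhood* of a new node $v$ consists of its children and, on each side, $\Delta-1$ units and one further node, as far as these exist. The window $W(v)$ is the union of the windows in the neighborhood. The type of $v$ names the sequence of types in the neighborhood, with the children marked. This sequence is described by $O(\Delta)$ integers, so types can be assigned by sorting. When one node remains, we add two more levels above it.

Properties (T1) and (T5), and the monotonicity in (T3), follow directly by induction.

For (T2), if $W(v)$ contains a sentinel then $s=0$. Otherwise, by induction, the whole neighborhood shifts to nodes of the same types. The two outermost nodes show that the shifted units are maximal runs. By Lemma 7, $v+s$ is a block, and it has the same type as $v$.

For (T3), $W(v)$ meets at most $2\Delta$ units on either side of $v$, and hence at most Δ blocks.

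For (T4), a neighborhood has at least Δ nodes on either side of the children, unless it reaches the end of the string. So the neighborhood of the grandparent includes Δ nodes on either side of the parent. They have at least $2\Delta$ children, and the window of the outermost one contains Δ more nodes of the level of $v$. ∎

The *string of a type* is the substring spelled by a node of this type.

**Pieces and flanks.** Let $I$ be an occurrence of a substring $X$ of $S$. A node $v$ is *inner* if $W(v)\subseteq I$. By (T4), descendants of inner nodes are inner. A *piece* is an inner node whose parent is not inner, so the pieces partition $I$.

By (T1) and (T2), the types and relative positions of the inner nodes and pieces are the same in all occurrences of $X$. Let $\mathrm{top}(X)$ be the highest level of a piece. Then $\mathrm{top}(X)\le\min(\log|X|,\,t-3)$.

By (T3), the inner nodes of a level $b\le\mathrm{top}(X)$ are consecutive. The parts of $I$ before and after them are the *left* and *right flanks* at level $b$.

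**Lemma 10.**

1. *The pieces of $X$ on each level form $O(\Delta)$ runs.*
2. *If a node $v$ of level $j$ meets $I$ and $\mathrm{top}(X)<j\le t-2$, then $I$ lies in the window of the grandparent of $v$.*
3. *If a node $v$ of level $b$ meets the right flank at level $b$, then this flank starts where $v$ or one of the Δ preceding nodes starts, and it lies in the window of the parent of $v$. The left flank is symmetric.*

*Proof.* By (T3), on each level at most $\Delta+1$ nodes meet $I$ and have windows that leave $I$ on the right. The same holds on the left. So on each level at most $2\Delta+2$ nodes meet $I$ without being inner.

The inner children of each such node form at most four runs, which gives statement 1. In statement 2, $I$ meets at most $2\Delta+2$ nodes of level $j$. In statement 3, the flank meets at most $\Delta+1$ nodes of level $b$. Both statements now follow from (T4). ∎

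**Proof of Theorem 2.** Form a graph on the types, with arcs from each type to the types of its children. The source is the type of the root, and the targets are the letters of $S$. The graph has size $O(n)$. By (T1), its source-to-target paths are exactly the sequences of types of the ancestors of indices of $S$.

Hence the strings of the types in any cut, with sentinels removed, form a cover. Conversely, the types of the pieces of a shortest λ-cover form a cut whose strings have total length at most $m$. By Lemma 10 and concavity, this cut has at most $\Lambda(m)$ types, where $\Lambda(m')=C\Delta\lambda\log(2+m'/\lambda)$ for a constant $C$.

We try $m'=1,\,1+\varepsilon,\,(1+\varepsilon)^2,\dots$ in turn. The cost of a type is the length of its string plus $\varepsilon m'/\Lambda(m')$. We compute a cut by Lemma 5(2) and stop if its cost is at most $(1+\varepsilon)^2m'$.

This test succeeds whenever $m'\ge m$, so we stop with $m'\le(1+\varepsilon)m$. The resulting cover has length at most $(1+\varepsilon)^3m$ and size at most $(1+\varepsilon)^2\Lambda(m')/\varepsilon$. There are $O(\varepsilon^{-1}\log n)$ trials. Rescaling $\varepsilon$ finishes the proof. ∎

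## 4 Rounding a Fractional Cover

This section is devoted to the next lemma, which implies Theorem 1.

**Lemma 11.** *Given a fractional cover $x$ of total weight μ, one can find in polynomial time a cover of size $O(\mu\Delta\sqrt t\log t)$ that consists of substrings of strings of positive weight.*

**Proof of Theorem 1.** Linear programming gives a fractional cover of minimum weight $\mu_k$ among those using only strings of length at most $k$. Rounding it gives the result for Bounded_cover.

For Shortest_cover, take the least $k$ with $\mu_k\le2\lambda$. Cutting the strings of an optimal λ-cover into parts of length at most $\lceil m/\lambda\rceil$ gives at most $2\lambda$ parts. Thus $k\le\lceil m/\lambda\rceil$. If $k=1$, we return the letters of $S$. Otherwise $k\le2m/\lambda$, and the rounded cover has the required size and length. ∎

**Parameters.** Let $h\ge4$ be a power of two with $h=\Theta(\sqrt t\log t)$, and let $\delta=h/(42t)$. The multiples of $h$ in $[1..t-2]$ are the *major* levels, and their nodes are major. There are at most $t/h$ major levels. For each major level $a$, the levels $a$ and $a+1$ are *reserved*.

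A piece of $X$ is *shallow* if its level exceeds $\mathrm{top}(X)-h$. For a type $A$ we define three weights:

- $w(A)$ is the total weight of the strings with a piece of type $A$;
- $y(A)$ is the total weight of the strings with a shallow piece of type $A$;
- $z(A)$ is the total weight of the strings $X$ with a shallow piece of type $A$ whose level is reserved or equals $\mathrm{top}(X)$.

By Lemma 10(1),
$$\sum_A w(A)=O(\mu\Delta t),\qquad \sum_A y(A)=O(\mu\Delta h),\qquad \sum_A z(A)=O(\mu\Delta).$$

### 4.1 The Net

An occurrence of $X$ *spans level $a$ at a node $u$* if $u$ is inner, the piece at or above $u$ has level less than $a$, and $a\le\mathrm{top}(X)$.

**Claim 12.** *One can find a set $\mathcal N_0$ of $O(\mu\Delta\log^2t/\delta)$ substrings of strings of positive weight with the following property. Suppose that strings of total weight at least δ have occurrences spanning level $a$ at $u$. Then there are an ancestor $v$ of $u$ and an occurrence of a string of $\mathcal N_0$ that contains $u$ and an endpoint of $v$, and lies in the window of the parent of $v$. If $a$ is major, then so is $v$.*

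*Proof.* For $1\le a\le j\le t$, let $b(a,j)$ be the integer in $[a..j]$ divisible by the highest power of two. It is obtained by rounding $a$ up, and also by rounding $j$ down, to a multiple of some power of two. So it takes at most $\log t+1$ values when either argument is fixed.

For each level $b$, build a trie of right flanks. For every $X$ of positive weight such that $b=b(a,\mathrm{top}(X))$ for some $a$, insert the right flank of $X$ at level $b$, and add $x_X$ to the trie node spelling it. Build similar tries for the reversed left flanks. The total weight in all tries is $O(\mu\log t)$. Apply Lemma 6 with
$$\eta=\frac{\delta}{2(\Delta+1)(\log t+1)},$$
and let $\mathcal N_0$ consist of the prefixes of right flanks and suffixes of left flanks that correspond to the selected nodes.

If an occurrence of $X$ spans $a$ at $u$, then $u$ lies in one of its flanks at level $b=b(a,\mathrm{top}(X))$. By Lemma 10(3), strings of total weight at least $\eta$ agree on $b$, on the side (say, right), and on the index where the flank starts.

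These flanks lie on one path of a trie. So a selected node lies between the shortest and the longest of them. Its string occurs at the common starting index and contains $u$. Let $v$ be the level-$b$ ancestor of $u$. By Lemma 10(3), this occurrence contains the first index of $v$ and lies in the window of the parent of $v$.

Finally, if $h$ divides $a$, then it divides $b$, and $b\le t-3$. ∎

The *net* $\mathcal N$ consists of $\mathcal N_0$ and the strings of all types $A$ with $z(A)\ge\delta$. Thus $|\mathcal N|=O(\mu\Delta\log^2t/\delta)$.

**Spines and plugs.** Let $v$ be a major node, and let $W^+(v)$ be the window of its grandparent. Let $\pi(v)$ be the longest prefix of $v$, possibly empty, that is contained in an occurrence of a string of $\mathcal N$ inside $W^+(v)$.

If $\pi(v)\ne v$, the *left spine* of $v$ is the path from $v$ to the leaf just after $\pi(v)$. For a node $u$ on this spine, let $\mathcal G(u)$ be the set of strings with an occurrence $I$ such that
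$$W(u)\subseteq I\subseteq W^+(v)\quad\text{and}\quad W(v)\not\subseteq I.$$
These sets grow as $u$ descends. The *left plug* of $v$ is the highest node $u$ on the spine for which $\mathcal G(u)$ has weight at least $9\delta$, if there is one.

The indices of $\pi(v)$ and of the left plug form a prefix of $v$. We define the right spine, the right plug, and a suffix of $v$ symmetrically. The indices in this prefix and this suffix are *dead at $v$*. An index of $S$ that is dead at none of its major ancestors is *alive*.

By (T1), the type of the grandparent of $v$ and the position of $v$ in it determine which indices are dead at $v$.

### 4.2 The Alive Indices

A node is *free* if its level is not reserved and none of its indices is dead at a major proper ancestor of the node. The root is free, and a leaf of $S$ is free exactly when it is alive.

**Claim 13.** *The types of the free ancestors of an alive index $p$, including the leaf, have total $y$-weight at least $1/2$.*

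*Proof.* For each string $X$ covering $p$, fix an occurrence containing $p$, and let $u_X$ be its piece containing $p$. We discard three groups of strings.

*First,* discard the strings whose occurrence spans a major level at $p$. For each major level they have weight less than δ, since otherwise Claim 12 makes $p$ dead. For every remaining $X$, the piece $u_X$ is shallow.

*Second,* discard the strings for which $u_X$ is on a reserved level. For each such level they have weight less than δ. Otherwise the string of $u_X$ is in $\mathcal N$, and a major ancestor of $p$ is entirely dead.

*Third,* discard the remaining strings for which $u_X$ is not free. Such a piece contains $p$ and an index that is dead at a major proper ancestor $v$ of $u_X$. Say this index is in the dead prefix of $v$. Then $u_X$ contains both the last index of that prefix and the next index, so it lies on the left spine of $v$.

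The occurrence of $X$ does not span the level of $v$, so $\mathrm{top}(X)$ is below that level. By Lemma 10(2), $X\in\mathcal G(u_X)$. Hence $X\in\mathcal G(u)$, where $u$ is the lowest node of this spine that contains $p$. As $p$ is not in a plug, $\mathcal G(u)$ has weight less than $9\delta$. Counting both spines, each major ancestor accounts for less than $18\delta$.

The discarded weight is at most $21\delta t/h=1/2$. Every remaining string contributes its weight to $y$ at a free ancestor of $p$. ∎

**Claim 14.** *The alive indices can be covered by the strings of $O(\mu\Delta h)$ types of positive $y$-weight.*

*Proof.* The type of a free node $u$ determines which of its descendants are free. Indeed, no index of $u$ is dead at a node above $u$. Also, the level of $u$ is not reserved, so every major node in the subtree of $u$ has its grandparent in that subtree.

Form a graph on the types of free nodes. Add an arc from the type of $u$ to the type of $u'$ whenever $u'$ is free and $u$ is its nearest free proper ancestor. The source is the type of the root, and the targets are the types of the alive leaves.

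By the first paragraph, every path from the source can be followed in the tree through free nodes. So the source-to-target paths are exactly the sequences of types of the free ancestors of alive indices. Claim 13 and Lemma 5(1) give the required cut. ∎

### 4.3 The Dead Indices

A dead index is covered by $\mathcal N$ or lies in a plug. It remains to cover the plugs.

A type is *popular* if at least $t^2$ strings of $\mathcal N$ have a piece of this type. By Lemma 10(1), there are $O(\Delta|\mathcal N|/t)=O(|\mathcal N|)$ popular types, and we add their strings to the cover. A plug is *hard* if it lies in no occurrence of a string of $\mathcal N$ and neither it nor any of its ancestors has a popular type.

A *task* is a type $A$ together with a specified node $K$ in the subtree of a node of type $A$. A string *solves* the task if it has an occurrence that contains $K$ and lies in the window of the node of type $A$. By (T1), this does not depend on which node of type $A$ is considered.

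**Claim 15.** *Let $K$ be a hard plug of $v$. Its spine has a node $u$, below $v$ and at or above $K$, whose type $A$ satisfies $w(A)\ge\delta/t$, such that the task $(A,K)$ is solved by strings of total weight at least δ.*

*Proof.* Fix a witnessing occurrence for each $X\in\mathcal G(K)$. Its piece at or above $K$ lies on the spine below $v$. There are at most $t$ such spine nodes. So the strings for which this piece has a type of $w$-weight less than $\delta/t$ have total weight less than δ. Discard them.

Let $u$ be the highest of the remaining pieces, and let $j$ be its level. Consider a remaining string $X$ with $\mathrm{top}(X)\ge j-2$. Either its piece is on level $\mathrm{top}(X)\in[j-2..j]$, or its occurrence spans a level in $[j-2..j+1]$ at $K$. Each of these seven cases has weight less than δ, since otherwise $K$ lies in an occurrence of a string of $\mathcal N$.

Thus strings of weight at least $9\delta-\delta-7\delta=\delta$ have $\mathrm{top}(X)\le j-3$. Their occurrences meet a grandchild of $u$, so they lie in $W(u)$ by Lemma 10(2). ∎

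We assign to each hard plug the task given by Claim 15.

**Claim 16.** *At most $\mu t^{O(1)}$ distinct tasks are assigned.*

*Proof.* There are $O(\mu\Delta t^2/\delta)$ possible types $A$. Fix $A$, the level of the plug, and its side, say left. Let $K_1,\dots,K_r$ be the resulting nodes, from left to right, viewed inside a node of type $A$. We show that $r=O(\Delta t^4)$.

Let $i\ge2\Delta+2$. Take a major node $v$ whose left plug was assigned $(A,K_i)$, and let $u$ be the corresponding node of type $A$. The left spine of $v$ ends at an index $q$ of $K_i$. By the maximality of $\pi(v)$, some string $Z_i\in\mathcal N$ has an occurrence $J$ that starts no later than $u$ and ends exactly at $q-1$.

By (T3), $J$ contains $W(K_{\Delta+1})$, but $J$ does not contain $u$. So $J$ has a piece on the path between $K_{\Delta+1}$ and $u$. The types on this path depend only on $A$. None of them is popular, because $K_{\Delta+1}$ comes from a hard plug. Hence there are at most $t^3$ distinct strings $Z_i$.

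Now fix $Z_i$. The first index of $u$ starts a piece of $J$ that is a proper descendant of $u$. The preceding piece, if any, has a different type, since otherwise the two would share a parent by (T5). So $u$ starts where one of the $O(\Delta t)$ maximal runs of pieces of $Z_i$ starts. The choice of this run determines the position of $q$ in $u$, and hence determines $K_i$. ∎

**Proof of Lemma 11.** By Claim 15 and averaging, for every set of assigned tasks, some string of positive weight solves at least a $\delta/\mu$ fraction of them. By Claim 16, after $O((\mu/\delta)\log t)$ greedy choices at most μ tasks remain. For each remaining task $(A,K)$ we take the string of $K$.

These strings cover the hard plugs. Together with $\mathcal N$, the strings of the popular types, and the strings of Claim 14, they cover $S$. All of them are substrings of strings of positive weight. Their number is
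$$O\big(\mu\Delta h+\mu\Delta(t/h)\log^2t\big)=O(\mu\Delta\sqrt t\log t).$$
Every step takes polynomial time. ∎

## 5 Hardness of Approximation

In this section we introduce an intermediate problem and reduce it to covers in two different ways.

### 5.1 Ordered Label Cut

An instance $H$ is a directed acyclic graph with ν vertices, some of which are *start* vertices. Each vertex $u$ has a label $\ell(u)$, and each label has a *time* in $[T]$. Times strictly increase along arcs. A *route* is a path from a start vertex to a sink, and we assume that a route exists. A *label cut* is a set of labels meeting every route, and $\mathrm{opt}(H)$ is its minimum size.

In the problem $\mathrm{Gap}(g,T,R)$, we are given $H$ and an integer $c\ge1$ with $\nu\le Rc$. We must decide whether $\mathrm{opt}(H)\le c$ or $\mathrm{opt}(H)\ge gc$.

**Lemma 17.** *$\mathrm{Gap}(g,T,R)$ is NP-hard:*

1. *for some constants $g>1$, $T$ and $R$;*
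2. *for $(g,T,R)=(q/4,\,q,\,\infty)$ and every $q\ge6$;*
3. *for $(g,T,R)=(q/8,\,2q,\,q^2)$ and every $q\ge9$, under the Unique Games Conjecture.*

*Proof.* We use the corresponding parts of Lemma 8.

For 1, color the graph properly with $d+1$ colors. Its vertices are the labels, and their colors are the times. Each edge becomes a separate two-vertex route. We may assume that there are at most $dc$ edges, so $R=2d$ suffices.

For 2, the parts are the times, and each hyperedge becomes a separate route.

For 3, take $\eta=2^{-2q-1}$. The labels are the pairs $(v,s)\in V\times[2q]$, with time $s$. The vertices are the triples $(v,s,i)$ with $i\in[q]$, labeled $(v,s)$. Add an arc from $(v,s,i)$ to $(v',s',i+1)$ whenever $vv'$ is an arc and $s<s'$. Keep only the vertices that can reach a vertex with $i=q$, and let those with $i=1$ be the start vertices. Put $c=4|V|$, so that $\nu\le q^2c$.

If a set of at most $2|V|/q$ vertices meets all $q$-vertex paths, its labels form a label cut of size at most $c$.

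In the other case, consider any set of fewer than $q|V|/2=(q/8)c$ labels. More than half of the vertices $v$ have $q$ times $s$ for which $(v,s)$ is not in the set. At least $\eta|V|$ of them share the same $q$ times. A $q$-vertex path among these vertices gives a route that avoids the set. ∎

**Lemma 18.** *For every $j\ge1$, one can build in time $\nu^{O(j)}$ an instance $H^j$ with $\nu^j$ vertices, times in $[T^j]$, and optimum $\mathrm{opt}(H)^j$.*

*Proof.* To compose $H$ with $H'$, replace each vertex of $H$ by a copy of $H'$. For each arc $uv$, join all sinks in the copy of $u$ to all start vertices in the copy of $v$. The new start vertices are the pairs of start vertices. Labels are pairs, and times are ordered lexicographically.

A set $C$ of pairs is a label cut exactly when the labels $\ell$ for which $\{\ell':(\ell,\ell')\in C\}$ is a label cut of $H'$ form a label cut of $H$. So the optima multiply. ∎

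### 5.2 The Unrestricted Case

**Lemma 19.** *Fix $\varepsilon\in(0,1)$. Given $H$ with $\nu\ge2$ and an integer $R\ge1$, one can build in time $\nu^{O(RT)}$ a string $S$ of length $n$ and numbers $k\le L$ such that:*

1. *$S$ has a cover of size at most $R\cdot\mathrm{opt}(H)+3\nu+R+1$ and length at most $L/n^{1-\varepsilon}$, whose strings have length at most $k$;*
2. *every cover of $S$ by strings of length at most $L$ has size at least $R\cdot\mathrm{opt}(H)$.*

**Construction.** We encode $R$ copies of $H$. The letters are $0$ and, for vertices $u$ and $r\in[R]$, the letters $d_r$, $s_u$, $e_{u,r}$ and the *brackets* $\langle_{u,r}$ and $\rangle_{u,r}$ of *rank* $r$. The letter $s_u$ and the brackets of $u$ are *timed*: they inherit the label and time of $u$.

We process the labels in decreasing order of time. Let $u$ have the current label $\ell$, and let $r\in[R]$. With the *separator* $\sigma=d_rs_ud_r$, define the *payload*
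$$P(u,r)=\begin{cases}\sigma\,e_{u,r}\,\sigma&\text{if $u$ is a sink,}\\ \sigma\,G(v_1,r)\,\sigma\cdots\sigma\,G(v_j,r)\,\sigma&\text{if $u$ has out-neighbors }v_1,\dots,v_j.\end{cases}$$

Let $U_0(u)$ and $V_0(u)$ be empty. For $r=1,\dots,R$, form the concatenation
$$X(\ell,r)=\prod_{u:\ \ell(u)=\ell}\ \langle_{u,r}\;U_{r-1}(u)\;P(u,r)\;V_{r-1}(u)\;\rangle_{u,r}.\tag{1}$$
Let $U_r(u)$ and $V_r(u)$ be the parts of $X(\ell,r)$ before and after the displayed $P(u,r)$. Finally, define the *gadget*
$$G(u,r)=U_R(u)\,P(u,r)\,V_R(u).$$

The string $U_r(u)$ ends with $\langle_{u,r}U_{r-1}(u)$, and $V_r(u)$ begins with $V_{r-1}(u)\rangle_{u,r}$. Therefore $G(u,r)$ has an occurrence of $X(\ell,r)$ that contains its payload, although its two outer parts do not depend on $r$.

The string $S$ lists $G(u,r)$ for all start vertices $u$ and all $r\in[R]$, separated by $0^L$. Let $k$ be the maximum length of a gadget. Each step from $r-1$ to $r$ in (1) multiplies the length bound by $O(\nu)$, so $k=\nu^{O(RT)}$.

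Put $m_0=6R\nu k$ and $L=m_0^{\lceil2/\varepsilon\rceil}$. Then $n\le m_0L$, and so $m_0n^{1-\varepsilon}\le L$.

**Proof of statement 1.** Let $C$ be a minimum label cut. Take the letters $0$, $d_r$ and $s_u$, all strings $U_R(u)$ and $V_R(u)$, and the strings $X(\ell,r)$ for $\ell\in C$ and $r\in[R]$. Omit those that do not occur in $S$. This set has the stated size, and its length is at most $m_0$.

We claim that $G(u,r)$ is covered whenever $C$ meets every path from $u$ to a sink. Only the payload needs attention. If $\ell(u)\in C$, it is covered by $X(\ell(u),r)$. Otherwise $u$ is not a sink, and the claim holds for all its out-neighbors by induction. Applying the claim to the start vertices shows that $S$ is covered. ∎

**Proof of statement 2.** A route $u_1,\dots,u_j$ and a number $r$ specify nested gadgets $G(u_1,r),\dots,G(u_j,r)$ in $S$, each in the payload of the preceding one. Their *demand* is the index of $e_{u_j,r}$ in the last payload.

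We show that a string $Y$ of length at most $L$ determines a single pair $(\ell,r)$ such that every demand covered by $Y$ has number $r$ and has $\ell$ on its route. This suffices: for each $r$, the labels obtained from a cover then form a label cut.

Fix an occurrence of $Y$ that contains a demand. We recover such a pair by a rule that reads only $Y$.

If $Y$ has no timed letter, it is a substring of $d_re_{u_j,r}d_r$ containing the middle letter. We take $(\ell(u_j),r)$.

Otherwise, let $u$ be the first vertex of the route such that the occurrence contains the letter $s_u$ of a separator of the specified payload $P(u,r)$. The occurrence lies in $G(u,r)$, except possibly for letters $d_r$ or $0$ at its ends. Every timed letter in this gadget has label $\ell=\ell(u)$ or a later time. So the timed letters of earliest time in $Y$ reveal $\ell$.

To find $r$, we look only at the timed letters with label $\ell$.

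*Case 1: $Y$ has no such bracket.* The payload is enclosed by $\langle_{u,1}$ and $\rangle_{u,1}$, so the occurrence lies inside $P(u,r)$. The letters next to $s_u$ in $Y$ equal $d_r$, which reveals $r$.

*Case 2: the largest rank of such a bracket is ρ.* The part of the occurrence inside the gadget lies in $U_\rho(u)P(u,r)V_\rho(u)$. This string is $X(\ell,\rho)$ with the payload $P(u,\rho)$ replaced by $P(u,r)$. Its brackets of rank ρ are exactly those displayed in (1).

Say that $\langle_{v,\rho}$ *points* to the letter $|U_{\rho-1}(v)|+1$ places to its right, and that $\rangle_{v,\rho}$ points to the letter $|V_{\rho-1}(v)|+1$ places to its left. These are the end letters of the enclosed payload. They equal $d_\rho$ for $v\ne u$, and $d_r$ for $v=u$.

The two brackets of $u$ are the nearest brackets of rank ρ on the two sides of the demand. So $Y$ contains one of them, together with the letter it points to. Consequently, if some bracket of rank ρ points within $Y$ to a letter $d_{r'}$ with $r'\ne\rho$, then $r=r'$. Otherwise $r=\rho$. ∎

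**Proof of Theorem 3.** Take an instance $(H,c)$ of $\mathrm{Gap}(g,T,R)$ with ν vertices. Apply Lemma 19 to $H^j$ and $R^j$, and put $\lambda=6(Rc)^j$.

If $\mathrm{opt}(H)\le c$, statement 1 gives a λ-cover, since $\nu^j\le(Rc)^j$. Either approximation algorithm then returns a cover of size at most $\alpha\lambda$ by strings of length at most $L$. If $\mathrm{opt}(H)\ge gc$, every cover by such strings has size at least $g^j\lambda/6$. So the algorithm distinguishes the two cases whenever $6\alpha<g^j$.

For case 1, use Lemma 17(1) and a large constant $j$. The reduction takes polynomial time.

For the other cases, fix any $0<\gamma<\log g/\log(TR)$, and let $j=\lceil K\log\log\nu\rceil$ for a large constant $K$. The reduction takes quasi-polynomial time, and
$$\log n=O\big((TR)^j\,j\log\nu\big)=O\big((TR\cdot2^{2/K})^j\big).$$
Hence $(\log n)^\gamma=o(g^j)$. Lemma 17(1) gives case 2. Lemma 17(3) gives case 3, because $\log(q/8)/\log(2q^3)$ tends to $1/3$. ∎

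### 5.3 The Balanced Case

**Lemma 20.** *Let $H$ have at most ν vertices, and let $T\le\nu$ and $\nu\ge2$. A randomized algorithm builds, in time $\nu^{O(T)}$, a string $S$ and a number $Q$ such that, with probability at least $0.9$, the optimum of Balanced_cover$(S,T+2)$ lies between*
$$(\mathrm{opt}(H)/2-1)\,Q\quad\text{and}\quad3\,\mathrm{opt}(H)\,Q.$$
*The same holds for a binary string and a different value of $k$.*

**Construction.** Let $p=1/(10\nu)$, $M=10\nu/p^4$, $Q=pM^{T+1}$ and $k=T+2$.

Color the cells of $[M]^2$ independently. Each label is chosen as the color with probability $p$, and the color $\bot$ takes the remaining probability. Write $\chi$ for the coloring and $p_\kappa$ for the probability of a color $\kappa$. A *rectangle* is a product of two subsets of $[M]$. We need the following property.

> $(*)$ For every color $\kappa$ and every union $Z$ of at most $\nu+1$ rectangles, the number of cells of color $\kappa$ in $Z$ differs from $p_\kappa|Z|$ by at most $p^2M^2$.

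By Hoeffding's inequality, one pair $(\kappa,Z)$ violates this with probability at most $2e^{-2p^4M^2}=2e^{-20\nu M}$. There are at most $(\nu+1)4^{M(\nu+1)}$ pairs. So $(*)$ holds with probability at least $0.9$, and we assume it from now on.

The *trace* of a path has, at each time $i$, the label of its vertex of time $i$, or $\bot$ if there is no such vertex. A *word* is a string
$$a_0a_1\cdots a_T\,\#\,b_1\cdots b_Tb_{T+1},\qquad a_i,b_i\in[M],$$
such that $\chi(a_1,b_1),\dots,\chi(a_T,b_T)$ is the trace of a route. Each place in a word uses its own copy of the alphabet $[M]$. The string $S$ lists all words, with $0^k$ between them and at both ends.

The length-$k$ substrings of a word that contain $\#$ are its *views*. For $i\in[0..T+1]$, view $i$ is $a_i\cdots a_T\#b_1\cdots b_i$. Every balanced cover contains a view of each word.

**The upper bound.** Take a minimum label cut. For each of its labels $\ell$, of time $i$, take every view $i$ with $\chi(a_i,b_i)=\ell$. By $(*)$, this is at most $2Q$ strings per label. These strings cover $a_T\#b_1$ in every word.

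The rest of $S$ is covered by $0^k$ and the strings $00a_0\cdots a_{T-1}$ and $b_2\cdots b_{T+1}00$. There are at most $2M^T+1\le Q$ of them.

**The lower bound.** Let $F$ be a set of $fQ$ strings that contains a view of every word. We show that $\mathrm{opt}(H)\le2f+2$. We may assume $f<\nu$. Add a vertex ω of time $T+1$, with an arc from every sink of $H$.

Choose $a_1,\dots,a_T,b_1,\dots,b_T\in[M]$ independently and uniformly. For $i\in[0..T]$, let $D_i$ be the set of vertices $u$ of time greater than $i$ for which there are $a'_0,\dots,a'_i$ such that:

- none of the views $0,\dots,i$ of $a'_0\cdots a'_i\,a_{i+1}\cdots a_T\#b_1\cdots b_i$ is in $F$;
- some path from a start vertex to $u$ has all its other vertices at times at most $i$, and its trace begins with $\chi(a'_1,b_1),\dots,\chi(a'_i,b_i)$.

The set $D_i$ depends only on $b_1,\dots,b_i$ and $a_{i+1},\dots,a_T$.

The set $D_0$ consists of all start vertices, unless all $M$ choices of view 0 are in $F$. The latter event has probability at most $|F|/M^{T+1}=fp$. Similarly, if $\omega\in D_T$, then every choice of $b_{T+1}$ completes a word whose view $T+1$ must be in $F$. This also has probability at most $fp$.

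For $i\in[T]$, we define two kinds of failure.

- A label $\ell$ of time $i$ *fails at $i$* if some $u\in D_{i-1}$ with label $\ell$ has an out-neighbor outside $D_i$.
- The color $\bot$ *fails at $i$* if some $u\in D_{i-1}\setminus D_i$ has time greater than $i$.

Fix $i$, a color $\kappa$, and the values $b_1,\dots,b_{i-1},a_{i+1},\dots,a_T$. Now $D_{i-1}$ depends only on $a_i$, and $D_i$ depends only on $b_i$. So the pairs $(a_i,b_i)$ for which $\kappa$ fails at $i$ form a union $Z$ of at most $\nu+1$ rectangles, one for each $u$.

For every cell of color $\kappa$ in $Z$, view $i$ is in $F$. Otherwise we could extend the witness for $u\in D_{i-1}$ by $a'_i=a_i$, and there would be no failure.

Let $F_{i,\kappa}$ be the number of strings in $F$ that have the form of view $i$ with $\chi(a_i,b_i)=\kappa$. Applying $(*)$ and averaging over the fixed values, we get
$$\Pr[\kappa\text{ fails at }i]\le\frac{F_{i,\kappa}}{p_\kappa M^{T+1}}+p.$$
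Thus the expected number of failing labels is at most $f+1$. The probability that $\bot$ fails at some time is at most $2fp+Tp$.

Since $4fp+Tp<1/2$, Markov's inequality gives an outcome in which $D_0$ contains all start vertices, $\omega\notin D_T$, the color $\bot$ never fails, and at most $2f+2$ labels fail.

These labels form a label cut. Indeed, suppose a route avoids them, and extend it to ω. By induction on $i$, its first vertex of time greater than $i$ is in $D_i$. For $i=T$ this gives $\omega\in D_T$, a contradiction.

**Binary strings.** Give the letters distinct codewords of a common length $s$. Each codeword is $110$ followed by binary digits, with a $0$ after each digit. Encode a string by writing $0^s$ before, between and after its codewords, and put $k'=(2k+1)s$. A balanced cover of $S$ is encoded by a balanced cover of the same size.

Conversely, a length-$k'$ substring of the encoded string contains at least $k$ complete codewords, which are recognized by their prefix $11$. Suppose it covers the first bit of the codeword of $\#$ in some word. Then its complete codewords either include $\#$ or end with $a_0\cdots a_T$. In both cases the substring determines a view of this word.

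So a cover of the encoded string gives a set, no larger than the cover, that contains a view of every word. The lower bound above applies to this set. This completes the proof of Lemma 20. ∎

**Proof of Theorem 4.** Take an instance $(H,c)$ from Lemma 17(2), and apply Lemma 20 to $H^j$. The two cases are separated by a factor of at least $((q/4)^j-2)/6$.

For $j=1$ and $q=k-2$, the reduction takes polynomial time. The factor is $(k-10)/24$, which exceeds $k/25$ for $k>250$.

For $j=\lceil K\log\log\nu\rceil$, the reduction takes quasi-polynomial time, and
$$\log n=O(q^j\,j\log\nu)=O\big((q\cdot2^{2/K})^j\big).$$
If $q$ and $K$ are large enough in terms of $\varepsilon$, then $(\log n)^{1-\varepsilon}=o((q/4)^j)$. ∎

## References

- [ABMP01] M. Alekhnovich, S. Buss, S. Moran, T. Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. *J. Symb. Log.*, 2001.
- [AE93] A. Apostolico, A. Ehrenfeucht. Efficient detection of quasiperiodicities in strings. *Theor. Comput. Sci.*, 1993.
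- [ALMSS98] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.
- [BGS24] I. Boneh, S. Golan, A. Shur. String 2-covers with no length restrictions. arXiv:2405.11475.
- [BHPV26] A. Bastan, X. He, A. Pavan, N. V. Vinodchandran. Tokenization: hardness and bicriteria approximation algorithms. arXiv:2611.15074.
- [C95] E. Cohen. Approximate max-flow on small depth networks. *SIAM J. Comput.*, 1995.
- [CIMSY05] R. Cole, C. S. Iliopoulos, M. Mohamed, W. F. Smyth, L. Yang. The complexity of the minimum k-cover problem. *J. Autom. Lang. Comb.*, 2005.
- [DGKR05] I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.*, 2005.
- [GZI07] Q. Guo, H. Zhang, C. S. Iliopoulos. Computing the λ-covers of a string. *Inf. Sci.*, 2007.
- [IMS11] C. S. Iliopoulos, M. Mohamed, W. F. Smyth. New complexity results for the k-covers problem. *Inf. Sci.*, 2011.
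- [IS98] C. S. Iliopoulos, W. F. Smyth. On-line algorithms for k-covering. *AWOCA*, 1998.
- [K02] S. Khot. On the power of unique 2-prover 1-round games. *STOC*, 2002.
- [MS94] D. Moore, W. F. Smyth. An optimal algorithm to compute all the covers of a string. *Inf. Process. Lett.*, 1994; correction, 1995.
- [MS23] N. Mhaskar, W. F. Smyth. String covering: a survey. *Fundam. Inform.*, 2023.
- [MSU97] K. Mehlhorn, R. Sundar, C. Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. *Algorithmica*, 1997.
- [NIIBT16] T. Nishimoto, T. I, S. Inenaga, H. Bannai, M. Takeda. Fully dynamic data structure for LCE queries in compressed space. *MFCS*, 2016.
- [O26] OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, 2026.
- [PT13] J. Pach, G. Tardos. Tight lower bounds for the size of epsilon-nets. *J. Amer. Math. Soc.*, 2013.
- [PY91] C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.*, 1991.
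- [RS20] J. Radoszewski, J. Straszyński. Efficient computation of 2-covers of a string. *ESA*, 2020.
- [RTTV08] O. Reingold, L. Trevisan, M. Tulsiani, S. Vadhan. Dense subsets of pseudorandom sets. *FOCS*, 2008.
- [S13] O. Svensson. Hardness of vertex deletion and project scheduling. *Theory Comput.*, 2013. arXiv:1206.3408.
- [SS11] S. Sachdeva, R. Saket. Nearly optimal NP-hardness of vertex cover on k-uniform k-partite hypergraphs. *APPROX*, 2011. arXiv:1105.4175.
- [ST83] D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 1983.

## A Missing Proofs

**Proof of Lemma 5.** For statement 1, let $d(v)$ be the least weight of a path from the source to $v$, including both ends. For $\theta\in(0,1/2]$, put
$$C_\theta=\{v:\ d(v)-y(v)<\theta\le d(v)\}.$$
On any source-to-target path, the first vertex with $d(v)\ge\theta$ is in $C_\theta$. So $C_\theta$ is a cut. For uniform θ its expected size is at most $2\sum_vy(v)$. There are linearly many distinct sets $C_\theta$, and we take the smallest.

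Statement 2 uses the standard approach to flows in shallow networks (see [C95]). Split each vertex into an arc whose capacity is its cost. Join the targets to a new sink, and give all other arcs infinite capacity. The network is layered, and every source-to-sink path has the same number $D=O(\log n)$ of arcs.

Let $B=\lceil D/\varepsilon\rceil$. Run $D+2B$ blocking-flow phases of Dinitz's algorithm, each in $O(n\log n)$ time [ST83], and let $\phi$ be the value of the resulting flow. A residual source-to-sink path with $b$ backward arcs has $D+2b$ arcs. Hence every such path now has at least $B$ backward arcs.

For $i\in[0..B-1]$, let $C_i$ be the set of vertices reachable in the residual network using at most $i$ backward arcs. It does not contain the sink, and all arcs leaving it are saturated. So its outgoing capacity is $\phi$ plus the flow entering it.

An arc with positive flow enters at most one set $C_i$, and the flows on all arcs sum to $D\phi$. Therefore some $C_i$ has outgoing capacity at most $(1+D/B)\phi\le(1+\varepsilon)\phi$. Its outgoing arcs give the required cut. ∎

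**Proof of Lemma 6.** Process the nodes from the leaves upward. Select a node if the unclaimed weight in its subtree is at least $\eta$, and let it claim this weight. At most $w/\eta$ nodes are selected.

Consider a path of weight at least $\eta$. If none of its lower nodes is selected, then all of its weight is unclaimed when its top node is processed. So the top node is selected. ∎
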